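\documentclass{article}
\usepackage{amssymb}
\usepackage{amsmath}

\newcommand{\LL}{{\mathcal L}}
\newcommand{\B}{{\mathcal B}}
\newcommand{\C}{{\mathcal C}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\dg}{{\mathbf d}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{defn}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\newenvironment{proof}{\par\noindent{\bf Proof:}\quad}{\hfill$\square$\par\medskip}

\begin{document}

\title{$\Delta^0_2$ Categoricity of Linear Orderings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine which computable linear orderings are $\Delta^0_2$
categorical. They are exactly the relatively $\Delta^0_2$ categorical
ones, so the description that McCoy obtained under additional
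effectiveness hypotheses holds without those hypotheses. Every other
computable linear ordering has infinitely many computable copies, no
two of which are $\Delta^0_2$ isomorphic.
\end{abstract}

\section{Introduction and Preliminaries}

Two computable presentations of one structure need not be computably
isomorphic, and a basic task of computable model theory is to read off
from the isomorphism type how hard it is to match them. A computable
structure is \emph{$\Delta^0_n$ categorical} if any two of its
computable copies are joined by a $\Delta^0_n$ isomorphism; for $n=1$
it is called \emph{computably categorical}. Its \emph{$\Delta^0_n$
dimension} is the number of its computable copies up to $\Delta^0_n$
isomorphism. It is \emph{relatively $\Delta^0_n$ categorical} if it can
be mapped onto each copy $\B$, computable or not, by an isomorphism
that is $\Delta^0_n$ in the atomic diagram of $\B$. The relative notion
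has a syntactic characterization by Scott families (see \cite{AK}). The
plain notion is much less tractable. Downey, Kach, Lempp, Lewis-Pye,
Montalb\'an, and Turetsky \cite{DKLLMT} proved that computable
categoricity is a $\Pi^1_1$ complete property.

For linear orderings the first level has long been understood.
Goncharov and Dzgoev \cite{GD}, and Remmel \cite{R}, showed that the
computably categorical orderings are those with finitely many adjacent
pairs. These are relatively computably categorical, and all other
computable orderings have infinite computable dimension.

At the second level, the relation between the two notions depends on
the class. Bazhenov \cite{Baz} proved that they agree for Boolean
algebras. Kach and Turetsky \cite{KT} proved that they differ for
equivalence structures, and Fokina, Harizanov, and Turetsky \cite{FHT}
separated them in further natural classes. Linear orderings were
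studied by McCoy \cite{McCoy}. To state his result, write $\omega^*$,
$\zeta$, and $\eta$ for the order types of the negative integers, the
integers, and the rationals. Write $\tau\cdot\sigma$ for the result of
replacing each point of $\sigma$ by a copy of $\tau$.

\begin{defn}
A linear ordering $\LL$ is \emph{finitely separated} if $1+\LL+1$ has
points $a_0\prec\dots\prec a_k$, including both endpoints, such that
each open interval $(a_i,a_{i+1})$ is empty or has one of the types
\[
\omega,\qquad \omega^*,\qquad \omega+\omega^*,\qquad
n\cdot\eta\quad(1\leq n<\omega).
\]
\end{defn}

McCoy proved that a computable linear ordering is relatively
$\Delta^0_2$ categorical exactly when it is finitely separated. He
obtained the same description of plain $\Delta^0_2$ categoricity for
orderings having a computable copy in which the adjacency relation and
the sets of left and right limit points are computable. The same order
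types had appeared in the work of Moses \cite{Moses} on categoricity
among copies with computable adjacency relation. To our knowledge, it
has remained open whether McCoy's hypotheses can be removed, that is,
whether every $\Delta^0_2$ categorical linear ordering is relatively
$\Delta^0_2$ categorical. We prove that it is, and we also determine
the possible dimensions.

\begin{theorem}\label{thm:main}
For a computable linear ordering $\LL$, the following are equivalent:
\begin{enumerate}
\item[$(a)$] $\LL$ is relatively $\Delta^0_2$ categorical;
\item[$(b)$] $\LL$ is $\Delta^0_2$ categorical;
\item[$(c)$] $\LL$ has finite $\Delta^0_2$ dimension;
\item[$(d)$] $\LL$ is finitely separated.
\end{enumerate}
\end{theorem}

Our plan comes from the treatment of Abelian $p$-groups by Calvert,
Cenzer, Harizanov, and Morozov \cite[Theorems 3.9 and 3.10]{CCHM}. They
regard a cyclic summand as a growing equivalence class, which becomes
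$\Z(p^\infty)$ if it never stops growing. For suitable groups of
unbounded character this makes the index set $\Pi^0_4$ complete,
whereas a $\Delta^0_2$ categorical structure has a $\Sigma^0_4$ index
set. We use the blocks of an ordering in place of the summands, and
$\zeta$ in place of $\Z(p^\infty)$.

\begin{defn}
\begin{enumerate}
\item Write $x\sim y$ if only finitely many points lie between $x$ and
$y$. This is the \emph{block relation}, and its classes are the
\emph{blocks}. Each block is finite or has type $\omega$, $\omega^*$,
or $\zeta$.
\item An ordering has \emph{bounded character} if, for some $n$, only
finitely many of its blocks have more than $n$ points. Otherwise it has
\emph{unbounded character}.
\end{enumerate}
\end{defn}

The obstacle to this plan is that the block relation of a computable
ordering is only $\Sigma^0_2$. When we move points, we cannot tell
whether the new intervals have room for the points already built. Nor
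can we simply work with the oracle $\emptyset'$ and pass to a
computable copy afterwards, since Jockusch and Soare \cite{JS}
constructed low linear orderings with no computable copy.

Section 2 removes this obstacle and is the main new step. By
controlling distances modulo primes, we show that an ordering of finite
$\Delta^0_2$ dimension has a computable copy with $\Delta^0_2$ block
relation. In Section 3 the index set argument shows that such an
ordering has bounded character. In Section 4 we treat bounded character
and finish the proof. Section 5 lists two questions.

For background in computability theory we refer to Soare \cite{Soare}.
We use $\prec$ for the order relation of an ordering under study and
$<$ for the usual order of numbers. The $e$th partial
$\emptyset'$-computable function is $\Phi_e^{\emptyset'}$, with domain
$W_e^{\emptyset'}$. Let $\dg(Z)$ be the Turing degree of
$Z\oplus\emptyset'$. If $R$ is a relation preserved by isomorphisms,
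then $\dg(R)$ takes the same value in $\Delta^0_2$ isomorphic computable
copies. We will need the Sacks Splitting Theorem (see \cite{Soare}),
relativized to $\emptyset'$.

\begin{theorem}[Sacks]
Every $\Sigma^0_2$ set $Y$ that is not $\Delta^0_2$ is a disjoint union
of $\Sigma^0_2$ sets $Y_0$ and $Y_1$ with $\dg(Y_0)$ and $\dg(Y_1)$
incomparable.
\end{theorem}

Here $\mathbf{0}'<\dg(Y_0)<\dg(Y)$. Splitting repeatedly, we get the
following.

\begin{cor}\label{cor:sacks}
Let $Y$ be $\Sigma^0_2$ and not $\Delta^0_2$. Then $\dg(Z)$ takes
infinitely many values on the sets $Z\subseteq Y$ such that $Z$ and
$Y\setminus Z$ are $\Sigma^0_2$ and $Z$ is not $\Delta^0_2$.
\end{cor}

Theorem \ref{thm:main} is trivial for finite orderings, and none of its
conditions changes when $\LL$ is replaced by $1+\LL+1$. From now on,
therefore, $\LL$ is a computable linear ordering with universe
$\omega$, least element $0$, and greatest element $1$. In particular,
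$0\not\sim1$.

\section{Computable Linear Orderings and the Block Relation}

We first isolate a finite injury argument that will be used twice. Its
form is modeled on Ash's labeling systems \cite{AK} and Montalb\'an's
game metatheorem \cite{Mon}.

By a \emph{finite ordering} we mean a linear ordering of some set
$\{0,\dots,k\}$, $k\geq1$, with least element $0$ and greatest element
$1$. A \emph{gap} of a finite ordering is a pair of consecutive points.
A \emph{restraint} is a c.e.\ set of finite orderings, given by an
index.

\begin{defn}
The \emph{extension game} is played by a builder and an opponent. In
round $n$ the builder plays a finite ordering $F_n$, a restraint
$\C_n$, and a $\Sigma^0_1$ sentence $\theta_n$ of arithmetic.
\begin{enumerate}
\item If $\theta_n$ is false, then $\C_n$ becomes \emph{permanent}, and
we put $G_n=F_n$.
\item If $\theta_n$ is true, then the opponent chooses a finite
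ordering $G_n\supseteq F_n$ that belongs to $\C_n$ and to every
permanent restraint. After that, $\C_n$ is discarded.
\end{enumerate}
The builder is then told the truth value of $\theta_n$ and the
\emph{current ordering} $G_n$. The builder's move is \emph{legal} if
$F_n$ extends $G_{n-1}$ (when $n>0$) and belongs to $\C_n$ and to every
permanent restraint. A \emph{strategy} is a partial computable function
that supplies a legal move at every position reached by following it.
\end{defn}

\begin{lemma}\label{lem:game}
Every strategy has a $\emptyset'$-computable play such that
$\B=\bigcup_nF_n$ is the union of a computable chain of finite
orderings. An index for the chain can be computed from an index for the
strategy.
\end{lemma}

\begin{proof}
At stage $s$ we have a finite ordering $B_s$ and a finite list of
rounds, each marked ``true'' or ``false.'' We maintain that $B_s$ is the
ordering $G_i$ of the last round on the list, and that $B_s\in\C_i$ for
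each round $i$ marked ``false.'' Initially the list is empty and
$B_0=\{0,1\}$.

Suppose that for some round $i$ marked ``false,'' the sentence
$\theta_i$ is verified within $s$ steps. Take the least such $i$, mark
it ``true,'' put $G_i=B_{s+1}=B_s$, and delete all later rounds.

Otherwise run the strategy on the list for $s$ steps. Suppose that it
returns $(F,\C,\theta)$ with $F\supseteq B_s$, and that within $s$ steps
$F$ appears in $\C$ and in the restraints of all rounds marked
``false.'' Then append this round, mark it ``false,'' and put
$B_{s+1}=F$. If not, change nothing.

Assume that the first $n$ rounds eventually settle and form a position
of the game. The strategy has a legal move there, so round $n$ is
eventually appended for the last time. Its mark changes afterwards if
and only if $\theta_n$ is true, and in that case the maintained
property makes $G_n$ a permissible reply. By induction the lists
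converge to a play, which is $\emptyset'$-computable by the Limit
Lemma. At most one round is appended per stage, so each $B_s$ is
contained in the final $F_n$ for large $n$. Hence
$\bigcup_sB_s=\bigcup_nF_n$.
\end{proof}

The builder can \emph{impose} a restraint by playing it with a false
sentence. The builder can also \emph{consult the oracle}, that is, carry
out a halting $\emptyset'$-computation, by playing each query with the
current ordering and the trivial restraint. During a consultation the
current ordering may grow, but only within the permanent restraints.

Let $\kappa\leq\omega$ be given as the supremum of a computable
nondecreasing sequence. The \emph{bound} $(x,y,\kappa)$ is the
restraint saying that at most $\kappa$ points lie between $x$ and $y$.
Embeddings of finite orderings into $\LL$ will always fix $0$ and $1$.
For such an embedding $f:F\to\LL$, let $\C(f)$ be the intersection of
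the bounds
\[
\bigl(x,\ y,\ |(f(x),f(y))|\bigr),\qquad (x,y)\text{ a gap of }F,
\]
where $|(a,b)|$ is the cardinality of the open interval in $\LL$. A
finite ordering $G\supseteq F$ belongs to $\C(f)$ exactly when $f$
extends to an embedding of $G$. In that case an extension can be found
by a computable search.

\begin{defn}
A \emph{$p$-labeling} of a linear ordering $\B$ is a function
$c:\B\to\Z/p\Z$ such that $c(y)=c(x)+1$ whenever $y$ is the immediate
successor of $x$.
\end{defn}

The difference of two $p$-labelings is constant on each block. So if
the difference is not constant on an interval, the interval is
infinite. We will arrange that every infinite interval is detected in
this way. The use of path lengths to defeat a proposed coloring is
familiar from computable graph theory (compare Bean \cite{Bean}). Here
it must be done without changing the order type.

Let $p_0,p_1,\dots$ be the odd primes in increasing order.

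\begin{theorem}\label{thm:residue}
Let $\varphi_e$, for $e\in\omega$, be uniformly partial
$\emptyset'$-computable functions from $\omega$ to $\Z/p_e\Z$. There are
a computable copy $\B$ of $\LL$ with universe $\omega$ and uniformly
partial $\emptyset'$-computable functions $c_e$ such that, whenever
$\varphi_e$ is total:
\begin{enumerate}
\item $c_e$ is a total $p_e$-labeling of $\B$;
\item if $\varphi_e$ is a $p_e$-labeling of $\B$, then the block
relation of $\B$ is $\Delta^0_2$.
\end{enumerate}
\end{theorem}

\begin{proof}
We describe a strategy and apply Lemma \ref{lem:game}.

\medskip\noindent\emph{The data.}
The builder keeps an embedding $f$ of the current ordering $F$ into
$\LL$, starting from $F=\{0,1\}$. At the start, and after each of the
operations below, the builder extends $f$ to any new points and imposes
$\C(f)$. The extension exists because the previous $\C(f)$ is
permanent. A value $f(x)$ may be changed later, but only within its
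block of $\LL$.

The \emph{position} of $x$ in a finite ordering is the number of points
to its left. The builder keeps finite sets $D_e$ on which $c_e$ has been
defined. To \emph{put $x$ into $D_e$} is to define $c_e(x)$ as the
present position of $x$ modulo $p_e$, and to impose the
\emph{congruence} saying that the position of $x$ is $c_e(x)$ modulo
$p_e$. We write $\delta_e=c_e-\varphi_e$.

Every permanent restraint will be a finite intersection of congruences
and bounds, and every permanent bound $(x,y,\kappa)$ will satisfy
\begin{equation}\label{eq:harmless}
f(x)\not\sim f(y)\ \Longrightarrow\ \kappa=\omega.
\end{equation}
The bounds in $\C(f)$ have this property, and it is not affected by
moving values of $f$ within blocks.

\medskip\noindent\emph{Requests for room.}
For a gap $\gamma$ of $F$, let
\[
\rho(\gamma)=\min\left\lfloor
\frac{\kappa-|\{z\in F:x\prec z\prec y\}|}{|F|}\right\rfloor ,
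\]
the minimum being over the permanent bounds $(x,y,\kappa)$ with $\gamma$
inside $[x,y]$. A term with $\kappa=\omega$ is read as $\omega$. Then
$\rho(\gamma)$ is, uniformly, the supremum of a computable nondecreasing
sequence. An extension of $F$ that puts at most $\rho(\gamma)$ new
points into each gap $\gamma$ satisfies all permanent bounds. By
(\ref{eq:harmless}), $\rho(\gamma)=\omega$ whenever $f$ sends the ends
of $\gamma$ to different blocks.

Suppose we are given a number $P$ and either one set of gaps of $F$ or
two disjoint sets of gaps. To \emph{request $P$ points} in these sets,
the builder plays $F$, the $\Sigma^0_1$ sentence
\[
\text{``each of the given sets contains a gap $\gamma$ with
$\rho(\gamma)\geq P$,''}
\]
and the restraint allowing at most $\max(\rho(\gamma)-P,0)$ points in
each gap $\gamma$ of $F$.

If the sentence is false, these bounds become permanent, and they
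satisfy (\ref{eq:harmless}). If it is true, the request is
\emph{granted}. The builder then finds a gap with $\rho(\gamma)\geq P$
in each given set. Whatever the opponent has added, up to $P$ further
points can be put into each of these chosen gaps without violating a
permanent bound. We add them as part of the same operation, before
extending $f$.

\medskip\noindent\emph{The strategy.}
The builder works in cycles $n=0,1,\dots$. Cycle $n$ begins by putting
$0$ and $1$ into $D_n$. Let $P=p_0p_1\cdots p_n$. There are three steps.

\smallskip
\emph{Step 1.} Consult the oracle to partition $\{0,\dots,n\}$ into its
maximal subsets that are convex in $\LL$. Call these the \emph{pieces}
of cycle $n$. For each piece $R$, let $a$ be its numerically least
member, and pack the values of $f$ in $R$ toward $a$ as follows. If $j$
points are mapped into $\{z\in R:z\preceq a\}$, map them, in order, to
the last $j$ members of this set. If $j'$ points are mapped into
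$\{z\in R:z\succ a\}$, map them to the first $j'$ members of that set.
The new $f$ is again an embedding of $F$.

\smallskip
\emph{Step 2.} Consider each $z\leq n$ in turn. If $z$ is not in the
range of $f$, let $\gamma=(x,y)$ be the gap with
$f(x)\prec z\prec f(y)$, and request $P$ points in $\{\gamma\}$. If the
request is granted, add $P$ consecutive new points between $x$ and $y$.
Every position changes by $0$ or $P$, so all congruences are kept. The
number of points now between $x$ and $y$ is positive and at most
$|(f(x),f(y))|$. Hence we can extend $f$ so that $z$ is in its range,
and we do so.

\smallskip
\emph{Step 3.} Consider each $e\leq n$ in turn, and let $w$ be the least
number outside $D_e$. Consult the oracle to see whether
$\varphi_e(0),\dots,\varphi_e(w)$ all converge within $n$ steps. If they
do not, or if $w\notin F$, go on to the next $e$.

Otherwise let $u\prec w\prec v$, where $u$ and $v$ are consecutive
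members of $D_e$. Request $P$ points in the set of gaps between $u$ and
$w$ and in the set of gaps between $w$ and $v$. If the request is
granted, add $kP/p_e$ consecutive points in the first chosen gap and
$(p_e-k)P/p_e$ consecutive points in the second, where $0\leq k<p_e$.
All positions change by multiples of $P/p_e$, and the positions of
members of $D_e$ change by $0$ or $P$. So all congruences are kept. As
$k$ varies, the position of $w$ takes every value modulo $p_e$. Since
$p_e\geq3$, we can choose $k$ so that putting $w$ into $D_e$ gives
\begin{equation}\label{eq:differ}
\delta_e(w)\notin\{\delta_e(u),\delta_e(v)\}.
\end{equation}
Whether or not the request was granted, put $w$ into $D_e$ at once.

\smallskip
All these moves are legal, so we have a strategy. Take the play and the
ordering $\B$ given by Lemma \ref{lem:game}. The functions $c_e$ can be
read off the play, so they are uniformly partial
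$\emptyset'$-computable.

\medskip\noindent\emph{The ordering $\B$ is a copy of $\LL$.}
Let $K$ be a block of $\LL$, with numerically least member $a_K$. Call
$\{z\in K:z\preceq a_K\}$ and $\{z\in K:z\succ a_K\}$ the \emph{halves}
of $K$. List each half outward from $a_K$; the list is finite or of
length $\omega$. A piece contained in $K$ either lies in one half or has
$a_K$ as its numerically least member. So Step 1, the only step that
changes values of $f$, never moves a value out of its half.

Fix $x\in\B$, and let $z\in K$ be the first value given to $f(x)$. This
value does not change in cycles $n<z$. From then on $f(x)$ stays in the
piece containing $z$, since pieces only grow with $n$. For large $n$
this piece contains $a_K$, and then $f(x)$ can move only toward $a_K$.
Thus $f(x)$ reaches a limit $f_\infty(x)$, and $f_\infty$ embeds $\B$
into $\LL$.

Let $S$ be a half of $K$. Suppose that $f_\infty(x)$ is the $i$th member
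of $S$. After Step 1 of every late cycle, exactly $i-1$ points are
mapped to earlier members of $S$. Since values never leave $S$, these
are always the same points. So the range of $f_\infty$ meets $S$ in an
initial segment of its list.

Suppose that this segment is proper, and let $z$ be the next member of
$S$. In all late cycles, the range of $f$ meets $S$ in exactly this
finite segment. When $z$ is considered in Step 2, one end of the gap
$\gamma$ is therefore mapped outside $K$. As $z\in K$ lies between the
images of the two ends, these images are in different blocks. Hence the
request is granted, and a new point is mapped into $S$, a
contradiction. So $f_\infty$ is an isomorphism. In particular, $\B$ is
a computable ordering with universe $\omega$.

\medskip\noindent\emph{The labelings.}
Suppose that $\varphi_e$ is total. Then every number enters $D_e$. If
$y$ is the immediate successor of $x$ in $\B$, their positions differ by
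$1$ in every late ordering of the play. The congruences then give
$c_e(y)=c_e(x)+1$. This proves (1).

Now suppose that $\varphi_e$ is also a $p_e$-labeling of $\B$, so that
$\delta_e$ is constant on blocks. Each block is a $\Sigma^0_2$ set, so
(2) is clear if there are only two blocks. Assume that there are at
least three. We claim that, once $D_e$ meets three blocks, any two
consecutive members of $D_e$ in different blocks have different values
of $\delta_e$.

Let $w$ enter $D_e$ between $u$ and $v$. If $u\not\sim w$ and
$w\not\sim v$, then each of the two sets in the request contains a gap
with $\rho=\omega$. So the request is granted and (\ref{eq:differ})
holds. This case occurs when $D_e$ first meets a third block. Just
before that, $u,v$ is the only consecutive pair of $D_e$ in different
blocks, so the claim holds just after it. Later occurrences of this case
preserve the claim. If $u\sim w$ and $w\not\sim v$, then
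$\delta_e(w)=\delta_e(u)\neq\delta_e(v)$ by induction. The symmetric
case is the same, and if $u\sim v$ there is nothing to check. The claim
follows.

Given $x\prec y$ in different blocks, apply the claim at a late time
when $x,y\in D_e$. We obtain
\[
x\not\sim y\iff
(\exists z)\,[\,x\prec z\preceq y\ \&\ \delta_e(z)\neq\delta_e(x)\,].
\]
Thus both the block relation and its complement are $\Sigma^0_2$.
\end{proof}

\begin{cor}\label{cor:block}
If $\LL$ has finite $\Delta^0_2$ dimension, then some computable copy of
$\LL$ has a $\Delta^0_2$ block relation.
\end{cor}

\begin{proof}
We apply Theorem \ref{thm:residue} for $k=0,1,\dots$ in succession, to
functions $\varphi^k_n$, obtaining copies $\B_k$ and functions $c^k_n$.
Put
\[
\varphi^k_n=
\begin{cases}
c^j_n\circ\Phi_e^{\emptyset'} & \text{if $n=\la k,j,e\ra$ with $j<k$,}\\
\text{the constant function }0 & \text{otherwise.}
\end{cases}
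\]
Since the dimension is finite, there are $j<k$ and $e$ such that
$\Phi_e^{\emptyset'}$ is an isomorphism from $\B_k$ onto $\B_j$. Let
$n=\la k,j,e\ra$. Then $\varphi^j_n$ is the constant function, so
$c^j_n$ is a total $p_n$-labeling of $\B_j$. Hence $\varphi^k_n$ is a
total $p_n$-labeling of $\B_k$, and the block relation of $\B_k$ is
$\Delta^0_2$.
\end{proof}

\section{Orderings of Unbounded Character}

An isomorphism need not respect a chosen interval, so it is not obvious
that categoricity passes from an ordering to its intervals. A
$\Delta^0_2$ block relation does allow us to exclude certain intervals.

\begin{lemma}\label{lem:forbid}
Suppose that $\LL$ has finite $\Delta^0_2$ dimension and a $\Delta^0_2$
block relation. Then no closed interval of $\LL$ has any of the types
\[
\omega+\zeta\cdot\eta+\omega^*,\qquad \omega+n\cdot\eta+1,\qquad
1+n\cdot\eta+\omega^*\qquad(1\leq n<\omega).
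\]
\end{lemma}

\begin{proof}
Let $Z$ be $\Sigma^0_2$ and not $\Delta^0_2$. For each listed type we
build a computable copy with $\dg(\sim)=\dg(Z)$. Substituting it for a
closed interval of that type gives a computable copy of $\LL$ with
$\dg(\sim)=\dg(Z)$. By Corollary \ref{cor:sacks}, the dimension would
then be infinite.

For the first type, fix a computable copy $M$ with computable block
relation, and uniformly c.e.\ sets $V_i$ such that $V_i$ is finite
exactly when $i\in Z$. Let $M_i$ consist of the first $|V_i|$ points in
an enumeration of $M$. The ordering $\omega^*+M_i+\omega$ has type
$\zeta$ if $i\in Z$, and type $\zeta\cdot(1+\eta+1)$ otherwise. So
\[
\omega+\sum_{i\in\omega}\bigl(\zeta\cdot\eta+\omega^*+M_i+\omega\bigr)
+\omega^*,
\]
formed from the standard copies of the other summands, is a computable
copy of $M$. Its block relation is Turing equivalent to $Z$.

For the second type, let $r=\sum_{i\in Z}4^{-i-1}$, which is irrational,
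and let $U=\{q\in\Q:q>r\}$. Then $U$ is $\Pi^0_2$ and $U\equiv_TZ$.
Enumerate $\Q$ as $q_0,q_1,\dots$, and take uniformly c.e.\ sets $V_j$
such that $V_j$ is infinite exactly when $q_j\in U$. The set
\[
S=\{q_i: |V_j|\geq i\text{ for every $j\leq i$ with $q_j\geq q_i$}\}
\]
is c.e.\ and contains $U$. If $q_j\notin U$, then only finitely many
members of $S$ lie below $q_j$. Also $S\setminus U$ is infinite, since
$U$ is not c.e. Thus $S$ has type $\omega+\eta$, with first block
$S\setminus U$. The ordering $n\cdot S+1$, presented through an
enumeration of $S$, is the required copy. The third type is obtained by
reversal.
\end{proof}

The next theorem is the counterpart of \cite[Theorem 3.9]{CCHM}. Points
that are moved into longer and longer blocks end up in blocks of type
$\zeta$.

\begin{theorem}\label{thm:pi4}
Suppose that $\LL$ has unbounded character and a $\Delta^0_2$ block
relation. For every $\Pi^0_4$ set $S$ there is a uniformly computable
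sequence of linear orderings $\B_i$ such that:
\begin{enumerate}
\item if $i\in S$, then $\B_i\cong\LL$;
\item if $i\notin S$, then $\B_i$ has a convex subset of type
$\zeta\cdot\eta$.
\end{enumerate}
\end{theorem}

\begin{proof}
Choose uniformly $\emptyset'$-c.e.\ sets $V_{i,e}$ such that $i\in S$
exactly when $V_{i,e}$ is finite for all $e$. Fix $i$. We may assume
that at each step of the $\emptyset'$-computable enumeration, at most
one $V_{i,e}$ receives a new element. We give a strategy, uniformly in
$i$, and let $\B_i$ be the ordering from Lemma \ref{lem:game}.

Call two embeddings $f,g:F\to\LL$ \emph{isometric} if
$|(f(x),f(y))|=|(g(x),g(y))|$ for all $x\prec y$ in $F$. Then
$\C(f)=\C(g)$. Since the block relation is $\Delta^0_2$, the oracle
$\emptyset'$ decides whether two embeddings are isometric.

At the start of cycle $n$, the builder has an embedding $f$ of the
current ordering $F$, and has imposed $\C(f)$. Initially $F=\{0,1\}$.
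The builder consults the oracle to find an embedding $g$ isometric to
$f$ and a finite set $Z\subseteq\LL$, as follows.

If no $V_{i,e}$ receives an element at step $n$, let $g=f$ and
$Z=\emptyset$. If $V_{i,e}$ receives one, we say that $e$ \emph{acts}.
Put
\[
C_e=\{x\in F: x\leq e+1\text{ or }f(x)\leq e+1\}.
\]
For consecutive members $u\prec v$ of $C_e$, call $x\in F$ \emph{free}
if $u\prec x\prec v$ and $f(x)$ is in neither of the blocks of $f(u)$
and $f(v)$. Search for such $u,v$ with $f(u)\not\sim f(v)$, together
with $g$ and $Z$, satisfying these conditions:
\begin{enumerate}
\item[$(i)$] $g$ is isometric to $f$ and agrees with $f$ at all points
that are not free;
\item[$(ii)$] if $x$ is free, then $g(x)$ has an immediate predecessor
and an immediate successor in $\LL$, and both are in $Z$;
\item[$(iii)$] if $u\preceq x\prec y\preceq v$ and $g(x)\not\sim g(y)$,
then some member of $Z$ lies between $g(x)$ and $g(y)$ and in the block
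of neither.
\end{enumerate}

These conditions are decidable by $\emptyset'$. To see that the search
ends, use unbounded character and the pigeonhole principle to choose
$u,v$ such that, for every $m$, the interval $(f(u),f(v))$ contains
infinitely many blocks with at least $m$ points. Suppose that the images
of the free points lie in $j$ blocks. Choose $2j+1$ sufficiently long
blocks in this interval. Move the $j$ groups of free points, in order,
into the second, fourth, \dots, $(2j)$th of them, keeping the distances
within each group and avoiding the ends of the blocks. Then a suitable
$Z$ exists.

After the consultation, the current ordering $G$ belongs to
$\C(f)=\C(g)$. The builder extends $g$ to $G$, and adds points as needed
so that the range includes $Z\cup\{0,\dots,n\}$. This gives the new $F$
and $f$, and the builder imposes the new $\C(f)$. The move is legal,
because each earlier embedding is isometric to the restriction of the
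new one to its domain. The ordering $\B_i$ is infinite, so it is
computable, uniformly in $i$.

Suppose that the numbers below $e$ act only finitely often. An action of
$e'\geq e$ does not move the members of $C_e$. So from some cycle on,
$C_e$ and the restriction of $f$ to it are constant, and the domain and
range of this restriction both include $\{0,\dots,e+1\}$. If $i\in S$,
this holds for every $e$, and the embeddings converge to an isomorphism
from $\B_i$ onto $\LL$.

If $i\notin S$, let $e$ be the least number that acts infinitely often.
Since $C_e$ is eventually constant, some pair $u,v$ is chosen for $e$
infinitely often. For $x,y\in\B_i$, write $x\approx y$ if
$f(x)\sim f(y)$. By isometry this does not depend on the cycle. The
$\approx$-classes are convex, and the permanent bounds ensure that only
finitely many points lie between two members of one class. By $(ii)$, a
class strictly between those of $u$ and $v$ has no first or last point,
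so it has type $\zeta$. By $(iii)$, these classes form a nonempty dense
ordering without endpoints. Their union has type $\zeta\cdot\eta$.
\end{proof}

\begin{cor}\label{cor:bounded}
If $\LL$ has finite $\Delta^0_2$ dimension, then $\LL$ has bounded
character.
\end{cor}

\begin{proof}
By Corollary \ref{cor:block}, we may assume that the block relation of
$\LL$ is $\Delta^0_2$. Suppose that the character is unbounded, and
apply Theorem \ref{thm:pi4} to a $\Pi^0_4$ complete set $S$. By Lemma
\ref{lem:forbid}, $\LL$ has no convex subset of type $\zeta\cdot\eta$.
Hence $S=\{i:\B_i\cong\LL\}$.

Let $\LL_1,\dots,\LL_d$ represent the computable copies of $\LL$ up to
$\Delta^0_2$ isomorphism. Then $i\in S$ if and only if
\[
(\exists j\leq d)(\exists e)\,
[\,\Phi_e^{\emptyset'}\text{ is a total order-preserving bijection from
$\B_i$ to $\LL_j$}\,].
\]
The condition in brackets is $\Pi^0_3$. So $S$ is $\Sigma^0_4$, a
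contradiction.
\end{proof}

\section{Categoricity of Linear Orderings}

It remains to consider bounded character. This case is close to the
work of Moses \cite{Moses} and of Frolov \cite{Fro}; we give a direct
argument, which also yields the dimension.

For a function $F$ from $\Q$ to the positive integers, let $\Q(F)$ be
the ordering $\sum_{q\in\Q}F(q)$. A function $F:\Q\to\omega$ is
\emph{$\emptyset'$-limitwise monotonic} if the relation $F(q)\geq k$ is
$\Sigma^0_2$. The following is a two-sided form of a known construction
(see Frolov and Zubkov \cite{FZ}).

\begin{lemma}\label{lem:rep}
Let $\ell,r:\Q\to\{0,\dots,n\}$ be $\emptyset'$-limitwise monotonic.
There are a computable ordering $M$ and a $\Delta^0_2$ isomorphism $\pi$
from $M$ onto the lexicographically ordered set
\[
\{(q,j)\in\Q\times\Z:-\ell(q)\leq j\leq r(q)\}.
\]
\end{lemma}

\begin{proof}
Take uniformly c.e.\ sets $V_{q,k}$ such that $V_{q,k}$ is finite
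exactly when $\ell(q)>k$. Let $\ell_s(q)$ be the least $k<n$ such that
$V_{q,k}$ receives an element at stage $s$, or $n$ if there is none.
Then $\liminf_s\ell_s(q)=\ell(q)$. Define $r_s(q)$ in the same way.

At each stage finitely many rationals are active. Each has a
\emph{center}, with a string of points on either side of it, and these
groups are ordered as the rationals are. At stage $s$, activate the
$s$th rational with a new center if it is not yet active. Then, for each
$q$ now active, adjust its strings to lengths $\ell_s(q)$ and $r_s(q)$.
To lengthen a string, add new points at its outer end. To shorten it,
release points from its outer end, and make each released point the
center of a previously inactive rational in the correct position.

A center never changes its role, and any other point changes its role at
most once. Let $\pi(x)$ record the final rational of $x$ and its signed
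distance from the center. The places eventually occupied by a permanent
point are exactly the $(q,j)$ with $-\ell(q)\leq j\leq r(q)$.
\end{proof}

\begin{lemma}\label{lem:delta}
Suppose that $\LL$ has finite $\Delta^0_2$ dimension and is isomorphic
to a finite sum of single blocks and orderings
$\Q(F_1),\dots,\Q(F_t)$, where each $F_i$ is bounded and
$\emptyset'$-limitwise monotonic. Then each $F_i$ is
$\emptyset'$-computable.
\end{lemma}

\begin{proof}
Suppose that $F_i$ is not. Since it is bounded, there is $k\geq2$ such
that the $\Sigma^0_2$ set $Y=\{q:F_i(q)\geq k\}$ is not $\Delta^0_2$.
Let $Z\subseteq Y$ be such that $Z$ and $Y\setminus Z$ are $\Sigma^0_2$.
Let $\ell$ be the characteristic function of $Z$, and let
$r=F_i-1-\ell$. Then $r$ is the sum of the characteristic functions of
$Y\setminus Z$ and of the finitely many nonempty sets
$\{q:F_i(q)\geq j\}$ with $j\geq2$ and $j\neq k$. So $\ell$ and $r$ are
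$\emptyset'$-limitwise monotonic.

Present $\Q(F_i)$ by Lemma \ref{lem:rep} with this $\ell$ and $r$.
Present each other $\Q(F_j)$ by the same lemma with $\ell=0$ and
$r=F_j-1$, and take standard copies of the single blocks. In the
resulting computable copy of $\LL$, let $E$ be the set of points with no
immediate predecessor. The single blocks contribute finitely many
points to $E$. A point with coordinates $(q,j)$ in one of the other
summands belongs to $E$ exactly when $j=-\ell(q)$, for the function
$\ell$ of that summand. So $E\leq_TZ\oplus\emptyset'$. Conversely,
$q\in Z$ exactly when the point $\pi^{-1}(q,0)$ of $\Q(F_i)$ is not in
$E$. Thus $\dg(E)=\dg(Z)$. By Corollary \ref{cor:sacks}, the dimension
is infinite, a contradiction.
\end{proof}

Call $F$ a \emph{step function} on an open interval of $\Q$ if finitely
many rationals cut the interval into open intervals on each of which $F$
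is constant.

\begin{lemma}\label{lem:step}
Let $F:\Q\to\{1,\dots,n\}$ be $\emptyset'$-computable and not a step
function. Then there is an automorphism $g$ of $(\Q,<)$ such that
$F\circ g$ is $\emptyset'$-limitwise monotonic and not
$\emptyset'$-computable.
\end{lemma}

\begin{proof}
Consider open intervals with endpoints in $\Q\cup\{\pm\infty\}$, and
call one \emph{bad} if $F$ is not a step function on it. When a bad
interval is cut at finitely many rationals, one of the parts is bad.
Choose a bad interval $I$ on which the maximum $m$ of $F$ is as small as
possible. Every bad subinterval of $I$ contains a point of value less
than $m$, since $F$ is not constant on it. It also contains infinitely
many points of value $m$, since otherwise cutting at those points would
give a bad interval with smaller maximum.

We let $g$ be the identity outside $I$. On $I$ we approximate $g$,
computably in $\emptyset'$, by finite order-preserving partial maps from
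$I$ to $I$ with increasing domains. The approximations to $F(g(x))$ will
never decrease. Requirement $e$ is
\[
W_e^{\emptyset'}\neq\{x\in I:F(g(x))<m\}.
\]

At stage $s$, first extend $g$ so that its domain and range contain the
first $s$ members of a fixed enumeration of $I$. Then start each
requirement $e\leq s$ that is new or has been cancelled. This means
that we let $C_e$ be the present domain of $g$, and declare $e$
unsatisfied, with no witnesses.

Now let $e\leq s$ be the least unsatisfied requirement all of whose
witnesses have appeared in $W_e^{\emptyset'}$. (Requirement $s$
qualifies.) The set $C_e$ cuts $I$ into finitely many open intervals
$J$, and $g(C_e)$ cuts $I$ into corresponding intervals $J^*$. Search
for a $J$ of one of the following two kinds, and act as indicated.
\begin{enumerate}
\item[$(i)$] $J$ contains no witness of $e$, and $J^*$ contains a point
$y$ with $F(y)<m$. Extend $g$ if necessary to have $y$ in its range, and
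make $g^{-1}(y)$ a witness of $e$.
\item[$(ii)$] $J$ contains a witness of $e$, and $J^*$ contains at least
$|\mathrm{dom}(g)|$ points of value $m$. Redefine $g$ on
$J\cap\mathrm{dom}(g)$, preserving order, so that all its values there
are such points. Declare $e$ satisfied.
\end{enumerate}
The search ends because some $J^*$ is bad. After acting, cancel all
started requirements above $e$.

By induction, each requirement $e$ is started a last time, and then acts
at most $|C_e|+2$ times. A requirement $e'>e$ does not move the members
of $C_e$ or the witnesses of $e$, since these belong to $C_{e'}$. So $g$
never changes on the final $C_e$, and the approximations converge to an
automorphism of $I$. A value is changed only to a point where $F$ is
$m$, so $F\circ g$ is $\emptyset'$-limitwise monotonic.

If $e$ is finally satisfied, it has a witness $x\in W_e^{\emptyset'}$
with $F(g(x))=m$. If not, it has a witness $x\notin W_e^{\emptyset'}$
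with $F(g(x))<m$. Thus every requirement is met, and $F\circ g$ is not
$\emptyset'$-computable.
\end{proof}

We can now prove the implication from $(c)$ to $(d)$.

\begin{theorem}\label{thm:sep}
If $\LL$ has finite $\Delta^0_2$ dimension, then $\LL$ is finitely
separated.
\end{theorem}

\begin{proof}
By Corollary \ref{cor:block}, we may assume that the block relation of
$\LL$ is $\Delta^0_2$. By Corollary \ref{cor:bounded}, there is $n$ such
that only finitely many blocks have more than $n$ points. Mark those
blocks and the blocks of the two endpoints.

Between two consecutive marked blocks all blocks are finite. They are
densely ordered, since two distinct finite blocks cannot be adjacent.
Mark also the first and the last of them, where these exist. Now each
nonempty interval between consecutive marked blocks is a $\Delta^0_2$
set whose blocks are ordered in type $\eta$. Representing each block by
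its numerically least member, we can use $\emptyset'$ to match these
blocks with $\Q$ by a back-and-forth construction. The statement that a
block has at least $k$ points is $\Sigma^0_2$. Hence $\LL$ is isomorphic
to a finite sum of the marked blocks and orderings
$\Q(F_1),\dots,\Q(F_t)$, where each $F_i$ is bounded by $n$ and
$\emptyset'$-limitwise monotonic.

By Lemma \ref{lem:delta}, each $F_i$ is $\emptyset'$-computable. If some
$F_i$ were not a step function, we could replace it by the function
$F_i\circ g$ of Lemma \ref{lem:step}. Since
$\Q(F_i\circ g)\cong\Q(F_i)$, the new sum would contradict Lemma
\ref{lem:delta}. So every $F_i$ is a step function. Mark the blocks at
its finitely many cutting points as well. Each nonempty interval between
consecutive marked blocks now has type $k\cdot\eta$ for some $k\leq n$.

By Lemma \ref{lem:forbid}, the block just before such an interval has a
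last point, and the block just after it has a first point. Choose all
points of the finite marked blocks, the endpoint of each marked block of
type $\omega$ or $\omega^*$, and one point of each marked block of type
$\zeta$. The open interval between two consecutive chosen points is
empty or has type $\omega$, $\omega^*$, $\omega+\omega^*$, or
$k\cdot\eta$.
\end{proof}

In Theorem \ref{thm:main}, it is immediate that $(a)$ implies $(b)$ and
that $(b)$ implies $(c)$. The implication from $(d)$ to $(a)$ is the
easy half of McCoy's theorem, and we recall the argument. Given a copy
$\B$, fix the images of the finitely many separating points. The jump of
$\B$ decides adjacency in both orderings. In an interval of type
$\omega$, $\omega^*$, or $\omega+\omega^*$, each point is reached from
exactly one of the two bounding points by finitely many adjacencies, and
this determines its image. In an interval of type $n\cdot\eta$, the jump
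finds the $n$ points of the block of any given point, and matches the
blocks by a back-and-forth construction. The proof of Theorem
\ref{thm:main} is complete.

\begin{cor}
The $\Delta^0_2$ dimension of a computable linear ordering is $1$ or
$\omega$.
\end{cor}

\begin{cor}
The set of indices of $\Delta^0_2$ categorical computable linear
orderings is $\Sigma^0_4$ complete.
\end{cor}

\begin{proof}
For each type allowed in a finitely separated ordering, the statement
that $(a,b)$ has that type is $\Pi^0_3$. For $\omega$, $\omega^*$, and
$\omega+\omega^*$, it says that the appropriate blocks among those of
$a$ and $b$ are distinct, cover the interval, and each meet it in an
infinite set. For $n\cdot\eta$, it says that the interval is nonempty
and has no endpoints, that each of its points belongs to a string of $n$
consecutive points of the interval, and that there is no such string of
length $n+1$. So the set is $\Sigma^0_4$.

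Let $S$ be $\Pi^0_4$. By the normal form using the quantifier ``there
exist infinitely many'' \cite[\S14.8]{Rog}, there are uniformly c.e.\
sets $V_{i,n}$ such that $i\in S$ exactly when $V_{i,n}$ is infinite for
infinitely many $n$. The ordinals $\sum_{n\in\omega}(1+|V_{i,n}|)$ have
uniformly computable copies. For $i\in S$ the sum is $\omega^2$, which
is not finitely separated. For $i\notin S$ it is $\omega\cdot k$ for
some finite $k$, which is.
\end{proof}

\section{Open Problems}

Our proof obtains $\Pi^0_4$ hardness only in one of its cases, and it
diagonalizes against $\Delta^0_2$ maps without coding information into
isomorphisms. It therefore leaves the following two questions.

\begin{problem}
Let $\LL$ be a computable linear ordering that is not finitely
separated. Must the set of indices of its computable copies be $\Pi^0_4$
hard?
\end{problem}

\begin{problem}
Let $\LL$ be a computable linear ordering that is not finitely
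separated. Suppose that $X\geq_T\emptyset'$ computes an isomorphism
between any two computable copies of $\LL$. Must $X$ compute
$\emptyset''$?
\end{problem}

\end{document}
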